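\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*), ref=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTEP}{\mathrm{OPT}^{\mathrm{ep}}}
\newcommand{\MYE}{\mathrm{MYE}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\INS}{\mathrm{INS}}
\newcommand{\BET}{\mathrm{BET}}

\title{Prior-independent Auctions for Every Concave Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

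\begin{document}
\maketitle

\begin{abstract}
We give a prior-independent auction whose revenue is a constant fraction of the optimum for agents with i.i.d.\ regular values and \emph{arbitrary} concave utility functions. The optimum ranges over all Bayesian incentive compatible, interim individually rational mechanisms, with no restriction on fees, subsidies, or randomization. For the standard families of utilities, including constant absolute risk aversion, one fixed auction suffices and the utilities may be private: it is a second-price auction that cancels the sale on a coin toss and sells insurance against the cancellation. Both results come from a payment inequality that replaces Myerson's payment identity and determines the optimal revenue up to a constant factor.
\end{abstract}

\section{Introduction}

We study revenue maximization in single-item auctions when the agents have arbitrary concave utility for wealth. Optimal auctions in this model have been known since \citet{M83} and \citet{MR84} to be intricate. They charge some losers, subsidize others, and depend on the details of the prior. Our main conclusion is that, up to a constant factor, the prior is not needed. A seller can run a second-price auction, expose the winner to a risk of the seller's own making, and earn a constant fraction of the optimal revenue for every concave utility function.

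The search for such an auction was begun by \citet{FHH13}. They proved that the first-price auction is a $5$-approximation under two assumptions. The first is that utility is \emph{capacitated}, i.e., $u(w)=\min(w,C)$. The second is that losers neither pay nor are paid, and that winners pay at most their values. They left the removal of these assumptions as a main open direction, and singled out constant absolute risk aversion (CARA) and the interim individually rational benchmark. We remove both assumptions.

To illustrate the approach, consider one agent with value $v$, and give her the item for free with probability $1/2$. Before the coin is tossed, let her choose any amount $b\ge0$. She pays $b$ if she gets the item and receives $b/2$ if she does not. This is insurance at unfair odds, and it earns the seller $b/4$ in expectation. A risk-neutral agent declines it. An agent with CARA coefficient $A$ chooses $b=\frac23(v-\frac{\ln2}{A})^+$. Thus the seller collects a constant fraction of every value that is large compared to $1/A$, and he knows neither $v$ nor $A$. Values that are small compared to $1/A$ belong to agents who are nearly risk neutral, and one expects competition to deal with them.

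The main work is to show that no mechanism does much better than offers of this kind. There are three difficulties. First, an allocation rule does not determine payments, and since payments may be random, even a single type's outcome is an infinite-dimensional object. Second, a regular distribution can have the same risk-neutral revenue at any number of price scales. A gain from risk aversion that is tiny at each scale can then add up to an unbounded factor, so the analysis cannot afford to lose even a small constant at each scale. Third, the shape of the utility function far above the agent's value matters. An agent whose utility is linear on the whole range of possible values can be made to pay half of her value (Example~\ref{ex:bet}). The mechanism that does so bundles the item with a large bet, which lowers her marginal utility exactly when she is served. We show that insurance and bets of this kind account, up to a constant, for everything that can be gained from risk aversion, and that both gains can be collected without a prior.

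\paragraph{Paying the Losers.}
It is customary in algorithmic mechanism design to forbid transfers to losers. For risk-neutral agents with independent values this costs no revenue. For risk-averse agents it is an obstacle to prior independence. Under the restriction, the seller's way to exploit risk aversion is to offer a higher probability of service for a higher price. Probability is a limited resource, and he must decide at which price scales to spend it. For logarithmic utility we show that no truthful prior-independent auction makes this decision well, and that the first-price auction also fails, even against the restricted benchmark (Proposition~\ref{prop:losers}). Insurance uses no probability beyond the initial coin toss, so it can be sold at all scales at once.

\paragraph{Summary of Results.}
Our main theorem is that, for two or more agents with i.i.d.\ regular values and any concave utility functions, a prior-independent, dominant-strategy truthful auction is a $140$-approximation to the unrestricted optimal revenue (Theorem~\ref{thm:main}). We assume no smoothness, strict monotonicity, or conditions on higher derivatives, and we have not optimized the constants. The remaining results are as follows.
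\begin{itemize}
\item For independent regular values, identically distributed or not, the optimal revenue is within a constant factor of the sum of three explicit terms: the risk-neutral optimal revenue, an insurance term, and a betting term (Corollary~\ref{cor:formula}). For ex post individually rational mechanisms the betting term disappears.
\item The auction of the main theorem uses the utility functions. A second-price auction followed by the insurance offer above does not, and it is a $33$-approximation for agents with CARA, logarithmic, quadratic, or constant relative risk aversion (coefficient at least one) utilities. The risk parameters may be private and may differ across agents (Theorem~\ref{thm:oblivious}).
\item For the class of all concave utilities some information about them is necessary for a truthful auction (Proposition~\ref{prop:private}). When the agents share a utility function, they can supply it themselves (Corollary~\ref{cor:elicit}).
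\end{itemize}

\paragraph{Related Work.}
\citet{M83} derives the optimal auction for CARA agents, and \citet{MR84} and \citet{Moore84} study more general preferences under conditions that make optimal control applicable. The insight that the seller should insure agents only partially, and should compensate high bidders who lose, comes from this literature. \citet{GMSZ22} find optimal auctions that insure the agents for a class of non-expected-utility preferences. All of these auctions are tuned to the prior.

On the algorithmic side, \citet{BCK11} compute the optimal mechanism by linear programming when the prior and utilities are given explicitly, and approximate it in dominant strategies. \citet{DP12} use full insurance to carry risk-neutral mechanisms over to risk-averse agents at the same revenue. \citet{FHL19} analyze anonymous pricing for capacitated agents; our Example~\ref{ex:bet} is a variant of one of theirs. \citet{FHL23} treat general concave utilities when values have monotone hazard rate, where welfare is a good enough upper bound on revenue. It is not good enough for regular distributions. \citet{CGMP18} study mechanisms that are robust to the risk attitude of a buyer who weights probabilities. We know of no earlier prior-independent constant approximation for regular values and general concave utilities, or even CARA utilities.

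For prior independence with linear utility see \citet{BK96}, \citet{DRY10}, and the survey of \citet{H26}. Our reduction from many agents to one splits revenue at the second-highest value, as in \citet{R01}, \citet{Y15}, and \citet{CDW16}.

\section{Preliminaries}

\paragraph{Risk-averse Agents.}
An agent with value $v$ who is allocated $a\in\{0,1\}$ and pays $P\in\mathbb R$ has wealth $w=av-P$ and utility $u(w)$. A \emph{utility function} $u:\mathbb R\to\mathbb R\cup\{-\infty\}$ is concave, non-decreasing, and right-continuous wherever it is finite, with $u(0)=0$ and $u(w)>0$ for $w>0$. It follows that $u(w)<0$ for $w<0$. We write $u'$ for the right derivative, which may be infinite at the left end of the domain. For $t>0$ define
\[
\sigma(t)=\frac{u(t)}{t},\qquad \delta(t)=1-\frac{u'(t)}{\sigma(t)},\qquad \psi(t)=t\,\delta(t).
\]
The average slope $\sigma$ is positive, continuous, non-increasing, and at most $u'(0)$. The quantity $\delta\in[0,1]$ is one minus the elasticity of utility. It is $0$ for linear utility and $1-\alpha$ for $u(w)=w^\alpha$. The tangent at $t$ gives
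\begin{equation}\label{eq:tangent}
u(w)\le\sigma(t)\big[(1-\delta(t))\,w+\psi(t)\big]\qquad\text{for all }w,
\end{equation}
and differentiating $\ln\sigma$ gives
\begin{equation}\label{eq:slope}
1-\frac{\sigma(t')}{\sigma(t)}\le\ln\frac{\sigma(t)}{\sigma(t')}=\int_t^{t'}\delta(s)\,\frac{\mathrm ds}{s}\qquad\text{for }t\le t'.
\end{equation}

\paragraph{Incentives.}
An \emph{option} is a random pair $(a,P)$ with $P$ integrable. In a direct mechanism each report of an agent results in an option, where the randomness comes from the other agents' values and the mechanism's coins. The mechanism is \emph{Bayesian incentive compatible} (BIC) if the truthful report maximizes $\E u(av-P)$. It is \emph{interim individually rational} (IR) if the truthful report has $\E u(w)\ge0$, and \emph{ex post IR} if it has $w\ge0$ almost surely. It is \emph{truthful} if reporting truthfully maximizes expected utility over the mechanism's coins for every profile of the others' reports. Write $x(v)=\E a$ and $p(v)=\E P$ for the truthful report. By Jensen's inequality, interim IR implies $\E w\ge0$, that is,
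\begin{equation}\label{eq:ir}
p(v)\le v\,x(v).
\end{equation}

\paragraph{Auctions and Objectives.}
There is one item and there are $n$ agents, with utility functions $u_i$ and independent values $v_i\sim F_i$. We denote by $\OPT$ the supremum of expected revenue over BIC, interim IR mechanisms. By the revelation principle it bounds the revenue of every equilibrium of every mechanism with voluntary participation. We denote by $\OPTEP$ the supremum over BIC, ex post IR mechanisms; these include all mechanisms allowed by \citet{FHH13}. Both benchmarks know all the $F_i$ and $u_i$.

Let $\SPA$ be the expected second-highest value, i.e., the revenue of the second-price auction. Let $Z$ be the highest value minus the second highest. In an expression such as $\E\psi(Z/3)$, the function is that of the agent with the highest value.

\paragraph{Auction Theory for Risk-neutral Agents.}
Every distribution $F$ in this paper has finite mean and a density $f$ that is positive on an interval with left end $v_0\ge0$ and zero elsewhere. It is \emph{regular} if the virtual value $\varphi(v)=v-\frac{1-F(v)}{f(v)}$ is non-decreasing. Let $R(v)=v(1-F(v))$ and $R^*=\max_vR(v)$.

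\begin{theorem}[\citealp{M81}]\label{thm:myerson}
For a regular distribution, $\E\varphi(v)=v_0$ and $\E\varphi(v)^+=R^*$. For risk-neutral agents with regular distributions, the optimal revenue is $\MYE=\E\max_i\varphi_i(v_i)^+$. It is attained by offering each agent a price that depends only on the other agents' values.
\end{theorem}

This auction is truthful and ex post IR for all utility functions, so $\MYE\le\OPTEP\le\OPT$. We also use a standard consequence of the Bulow--Klemperer theorem.

\begin{theorem}[\citealp{BK96}]\label{thm:bk}
For $n\ge2$ agents with i.i.d.\ regular values, $\MYE\le2\,\SPA$.
\end{theorem}

\section{Menus for the Second-price Winner}\label{sec:menus}

In this section we construct our auctions. Each is a second-price auction followed by an offer to the winner. Section~\ref{sec:compose} describes the composition, and Sections~\ref{sec:insurance} and~\ref{sec:bets} describe two offers. Their guarantees hold value by value and involve no distribution.

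\subsection{Composition}\label{sec:compose}

\begin{definition}
A \emph{menu} for $u$ is a family of options $(a_z,P_z)_{z>0}$ such that
\begin{enumerate}
\item for an agent with value $z>0$, option $z$ is a best option and has non-negative utility;
\item for an agent with value $z\le0$, no option has positive utility; and
\item the \emph{profit} $\pi(z)=\E P_z$ of every option is non-negative.
\end{enumerate}
\end{definition}

Given a menu for each agent, consider the following auction. Let $\tau$ be the second-highest bid, and suppose that the highest bid exceeds it by $z>0$. The highest bidder is allocated $a_z$ and pays $a_z\tau+P_z$. The other agents get nothing and pay nothing.

\begin{lemma}\label{lem:compose}
This auction is truthful and interim IR. Its revenue is $\E[a_Z\tau+\pi(Z)]$.
\end{lemma}

\begin{proof}
Fix the highest bid $\tau$ of the other agents. An agent with value $v$ chooses between losing and taking an option $z$, which gives her wealth $a_z(v-\tau)-P_z$. She therefore faces the menu with value $v-\tau$, and a truthful bid makes the best choice.
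\end{proof}

\subsection{Insurance}\label{sec:insurance}

Full insurance cannot separate the agent's types, because each type would then pay for the item only what a risk-neutral type would. We insure her partially. For $b\ge0$ let $L(b)$ be the certainty equivalent of a fair coin toss between $2b$ and $0$, i.e., the least $L\ge0$ with $u(L)=u(2b)/2$.

\begin{definition}
Option $z$ of the \emph{insurance menu} is as follows, where $b=z/3$. With probability $1/2$ the agent is served and pays $b$. Otherwise she is not served and receives $L(b)$.
\end{definition}

\begin{lemma}\label{lem:insurance}
The insurance menu is a menu, it is ex post IR, and $\pi(z)\ge\psi(z/3)/4$.
\end{lemma}

\begin{proof}
For any real value $z$, the utility from the option with parameter $b$ is
\[
\tfrac12u(z-b)+\tfrac14u(2b)=\tfrac34\Big[\tfrac23u(z-b)+\tfrac13u(2b)\Big]\le\tfrac34u(2z/3),
\]
with equality at $b=z/3$. This gives (a) and (b), and the wealth in both outcomes of the truthful option is non-negative. By \eqref{eq:tangent} with $t=b$ and $w=2b$,
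\[
\tfrac12u(2b)\le\sigma(b)\big(b-\psi(b)/2\big)\le u\big(b-\psi(b)/2\big),
\]
where the last step holds because $\sigma$ is non-increasing. Hence $L(b)\le b-\psi(b)/2$, and the profit $(b-L(b))/2$ is at least $\psi(b)/4$.
\end{proof}

The \emph{insurance auction} is the composition with this menu. Its revenue satisfies
\begin{equation}\label{eq:ins}
\INS\ge\tfrac12\SPA+\tfrac14\E\psi(Z/3).
\end{equation}

\subsection{Side Bets}\label{sec:bets}

For $z>0$ and wealth $w$ with $u(w)>-\infty$, define
\[
\sigma_z=\sigma(z/3),\qquad g_z(w)=\Big(1-\frac{u'(w)}{\sigma_z}\Big)^+,\qquad D_z(w)=w+\psi(z/3)-\frac{u(w)}{\sigma_z}.
\]
We think of $\sigma_z$ as the exchange rate between utility and money for value $z$. Then $g_z(w)$ is the fraction of marginal utility that is destroyed at wealth $w$, and $D_z(w)$ measures the money that is wasted by delivering utility through wealth $w$. The function $g_z$ is non-decreasing, is at most $1$, and vanishes for $w\le0$. Call $z$ \emph{mild} if $\sigma_z>u'(0)/2$, and \emph{steep} otherwise.

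\begin{lemma}\label{lem:D}
For all $z$ and $w$ we have $D_z(w)\ge0$. If $z$ is steep then $D_z(w)\ge w^-$, where $w^-=\max(-w,0)$.
\end{lemma}

\begin{proof}
For $w\ge0$ use \eqref{eq:tangent} with $t=z/3$. For $w<0$ we have $u(w)\le u'(0)w$, so $D_z(w)\ge w^-(u'(0)/\sigma_z-1)$.
\end{proof}

\begin{definition}\label{def:gamma}
Let $J_z(w)=z\,g_z(w)+u(w)/\sigma_z-w$. For mild $z$, let $\gamma(z)$ be the supremum of $\E J_z(w)$ over random variables $w$ that take at most two values and satisfy $0\le\E u(w)<2\sigma_zz$. For steep $z$, let $\gamma(z)=0$.
\end{definition}

Taking $w=0$ shows that $\gamma\ge0$, and Lemma~\ref{lem:D} shows that $\gamma$ is finite. Allowing $w$ to take more values would not change $\gamma$. Indeed, the point $(\E u(w),\E J_z(w))$ lies in a triangle with vertices of the form $(u(t),J_z(t))$, and moving it upward to the boundary of the triangle gives a two-valued $w$ that is at least as good.

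\begin{lemma}\label{lem:bets}
For every utility function there is a menu with $\pi(z)\ge\gamma(z)/28$ for all $z>0$.
\end{lemma}

The proof is in Appendix~\ref{app:menus}. The idea is to mix each value's best bet with cheap outcomes so that both the expected utility and the expected marginal utility of the item lie on one fixed line through the origin. Concavity then rules out all deviations at once, however much the bets of different values differ. The \emph{betting auction} is the composition with this menu. Its revenue satisfies
\begin{equation}\label{eq:bet}
\BET\ge\tfrac1{28}\E\gamma(Z).
\end{equation}

\section{An Upper Bound on Expected Payment}\label{sec:bound}

In this section we show that the two menus capture all of the gain from risk aversion, up to a constant factor.

\begin{theorem}\label{thm:bound}
Consider one agent with any utility function and a regular distribution. In every BIC, interim IR mechanism,
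\[
\E p(v)\le26R^*+25\E\psi(v/3)+\E\gamma(v).
\]
If the mechanism is ex post IR, the last term can be omitted.
\end{theorem}

\begin{corollary}\label{cor:formula}
For any utility functions and independent regular values,
\begin{alignat*}{2}
\max\Big\{\MYE,\ \tfrac14\E\psi(Z/3),\ \tfrac1{28}\E\gamma(Z)\Big\}&\le\OPT&&\le28\,\MYE+25\E\psi(Z/3)+\E\gamma(Z),\\
\max\Big\{\MYE,\ \tfrac14\E\psi(Z/3)\Big\}&\le\OPTEP&&\le28\,\MYE+25\E\psi(Z/3).
\end{alignat*}
\end{corollary}

Two examples show that neither new term can be dropped. For $h\ge2$ let $F_h$ have density $\frac{h}{h-1}v^{-2}$ on $[1,h]$. Its virtual value is $v^2/h$, so it is regular. It has $R^*=1$ and $\E v\ge\ln h$.

\begin{example}
Let $u(w)=w^\alpha$ for $w\ge0$, where $0<\alpha<1$. Then $\gamma=0$ and $\psi(t)=(1-\alpha)t$. For one agent with distribution $F_h$, the optimal revenue is $\Theta(1+(1-\alpha)\ln h)$.
\end{example}

\begin{example}[cf.\ \citealp{FHL19}]\label{ex:bet}
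Let $u(w)=\min(w,C)$ with $C\ge h$, and let $v\sim F_h$. Then $\psi(v/3)=0$, so $\OPTEP=O(1)$. Now toss a fair coin. On heads, serve the agent and charge her report minus $C$. On tails, charge her $C$. A truthful report has utility zero and no report has more. The revenue is $\E v/2\ge(\ln h)/2$. Thus no ex post IR auction approximates $\OPT$ for all concave utilities.
\end{example}

The proof has three steps. We first derive a payment inequality in which risk aversion appears as an additive correction to virtual surplus. We then show that, for regular distributions, rescaling the argument of such a correction costs only a multiple of $R^*$. Finally we bound the correction, separately for mild and steep values. The passage to many agents is in Section~\ref{sec:many}.

\subsection{A Payment Inequality}

Fix a BIC, interim IR mechanism for one agent. Let $a_v$ and $w_v$ be the allocation and wealth of a truthful agent with value $v$.

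\begin{lemma}\label{lem:payment}
There is a function $G$ with $0\le G(v)\le v$ such that
\[
\E p(v)\le R^*+\E\big[\psi(v/3)+G(v)\big],
\]
and such that every $v$ with $G(v)>0$ satisfies
\begin{enumerate}
\item\label{part:gain} $G(v)\le v\E g_v(w_v)-\E D_v(w_v)$;
\item\label{part:small} $\E D_v(w_v)<v$, \ $\E w_v<2v$, \ and \ $0\le\E u(w_v)<2\sigma_vv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(v)=\E u(w_v)\ge0$. For $\epsilon>0$, incentive compatibility gives $U(v+\epsilon)\ge\E u(w_v+a_v\epsilon)$. Hence $U$ is non-decreasing. By monotone convergence, wherever $U$ is differentiable,
\[
U'(v)\ge\E[a_vu'(w_v)]\ge\sigma_v\big(x(v)-y(v)\big),\qquad\text{where }y(v)=\E[a_vg_v(w_v)]\in[0,x(v)].
\]
Let $\rho(v)=\int_{v_0}^v(x-y)\dd t\in[0,v]$. The increase of a monotone function is at least the integral of its derivative, and $\sigma_t\ge\sigma_v$ for $t\le v$. Therefore $U(v)\ge\sigma_v\rho(v)$. Define the slack
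\begin{equation}\label{eq:slack}
S(v)=\E w_v+\psi(v/3)-\rho(v)=\E D_v(w_v)+\Big(\frac{U(v)}{\sigma_v}-\rho(v)\Big).
\end{equation}
Both terms on the right are non-negative. The payment is
\[
p(v)=v\,x(v)-\E w_v=v\,x(v)-\rho(v)+\psi(v/3)-S(v).
\]
By Fubini's theorem, $\E\rho(v)=\E[(x(v)-y(v))(v-\varphi(v))]$. It follows that
\[
\E p(v)=\E\big[(x(v)-y(v))\,\varphi(v)\big]+\E\big[\psi(v/3)+v\,y(v)-S(v)\big].
\]
The first term is at most $\E\varphi^+=R^*$. Set $G(v)=(v\,y(v)-S(v))^+$. Part~\ref{part:gain} follows from $y(v)\le\E g_v(w_v)$ and $S(v)\ge\E D_v(w_v)$. If $G(v)>0$ then $S(v)<v$, and part~\ref{part:small} follows from \eqref{eq:slack} and $\rho(v)\le v$.
\end{proof}

\subsection{Change of Scale}

For measurable $\xi:(0,\infty)\to[0,1]$ define
\[
I(\xi)=\int_0^\infty(1-F(v))\,\xi(v)\dd v=\int_0^\infty R(v)\,\xi(v)\,\frac{\mathrm dv}{v}.
\]

\begin{lemma}\label{lem:scale}
For regular $F$,
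\begin{enumerate}
\item\label{part:compare} $\big|\E[v\,\xi(v)]-I(\xi)\big|\le R^*$;
\item\label{part:shift} $I(v\mapsto\xi(kv))\le I(\xi)+R^*\ln k$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference equals $\E[\varphi\xi]-\int_0^{v_0}\xi\dd v$. It is at most $\E\varphi^+=R^*$ and at least $-\E\varphi^--v_0=-R^*$.

(b) The left side equals $\int R(v/k)\,\xi(v)\dd v/v$. The function $R$ increases below the support, has derivative $-\varphi f$ on it, and vanishes above it. So $R$ is unimodal, and for $0<r<R^*$ the set $\{R>r\}$ is an interval. Multiplying an interval by $k$ adds to it a set of measure at most $\ln k$ under $\mathrm dv/v$. Integrating over $r$ gives the claim.
\end{proof}

\subsection{Bounding the Gain}

For a mild value, the gain $G$ is at most that of the best bet. For a steep value, losses are too expensive to finance a large bet. The agent's wealth is then unlikely to be much above her value, and the gain is controlled by the curvature of $u$ at nearby scales.

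\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Call a value $v$ \emph{bounded} if $G(v)>0$ and $\E w_v^+\le3v$. We first show that the other values contribute at most $\gamma$. Let $G(v)>0$ and use Lemma~\ref{lem:payment}\ref{part:small}. If the mechanism is ex post IR, then $\E w_v^+=\E w_v<2v$. If $v$ is steep, then Lemma~\ref{lem:D} gives $\E w_v^+=\E w_v+\E w_v^-<3v$. In both cases $v$ is bounded. If $v$ is mild, then $w_v$ satisfies the constraint of Definition~\ref{def:gamma}, and Lemma~\ref{lem:payment}\ref{part:gain} gives
\[
G(v)\le\E J_v(w_v)-\psi(v/3)\le\gamma(v).
\]

Now let $v$ be bounded. For any $w$, put $\bar w=\max(w,v/3)$. By concavity,
\[
u'(w)\ge u'(\bar w)\ge\frac{u(2\bar w)-u(\bar w)}{\bar w}=2\sigma(2\bar w)-\sigma(\bar w)\ge2\sigma(2\bar w)-\sigma_v.
\]
Together with \eqref{eq:slope} this gives
\[
g_v(w)\le2\Big(1-\frac{\sigma(2\bar w)}{\sigma_v}\Big)\le2\int_{v/3}^{2\bar w}\delta(t)\,\frac{\mathrm dt}{t}.
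\]
By Markov's inequality, $\Pr[2\bar w_v\ge t]\le\min(1,6v/t)$. Take expectations and substitute $t=kv/3$:
\begin{equation}\label{eq:kernel}
\frac{G(v)}{v}\le\E g_v(w_v)\le2\int_1^\infty\min\Big(1,\frac{18}{k}\Big)\,\delta(kv/3)\,\frac{\mathrm dk}{k}.
\end{equation}
Since $v\,\delta(v/3)=3\psi(v/3)$, the two parts of Lemma~\ref{lem:scale} give
\[
I\big(v\mapsto\delta(kv/3)\big)\le3\E\psi(v/3)+R^*(1+\ln k).
\]
Apply Lemma~\ref{lem:scale}\ref{part:compare} to $\xi(v)=\one[v\text{ bounded}]\,G(v)/v$, and then \eqref{eq:kernel}:
\begin{align*}
\E\big[G(v)\one[v\text{ bounded}]\big]
&\le R^*+2\int_1^\infty\min\Big(1,\frac{18}{k}\Big)\Big[3\E\psi(v/3)+R^*(1+\ln k)\Big]\frac{\mathrm dk}{k}\\
&=6(1+\ln18)\E\psi(v/3)+\big(5+4\ln18+\ln^218\big)R^*\\
&\le24\E\psi(v/3)+25R^*.
\end{align*}
Substituting both cases into Lemma~\ref{lem:payment} proves the theorem.
\end{proof}

\subsection{From One Agent to Many}\label{sec:many}

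\begin{lemma}\label{lem:many}
Let $c\ge0$ and let $B_i$ be non-negative functions. Suppose that, for each $i$, every BIC, interim IR mechanism for one agent with utility $u_i$ and any regular distribution satisfies $\E p(v)\le cR^*+\E B_i(v)$. Then, for independent regular values,
\[
\OPT\le(c+2)\,\MYE+\E B(Z).
\]
The same holds with ex post IR in the hypothesis and $\OPTEP$ in the conclusion.
\end{lemma}

\begin{proof}
Fix a mechanism with interim rules $x_i$ and $p_i$. Let $\tau_i=\max_{j\ne i}v_j$, which is independent of $v_i$. (For $n=1$ let $\tau_1=0$.) We split $p_i(v_i)$ according to whether $v_i\le\tau_i$.

Posting a common price $t$ shows that $t\Pr[\tau_i\ge t]\le\MYE$. So by \eqref{eq:ir},
\[
\sum_i\E\big[p_i(v_i)\one[v_i\le\tau_i]\big]\le\MYE\sum_i\E x_i(v_i)\le\MYE.
\]

Next fix a number $\tau$ with $F_i(\tau)<1$. For each $v>\tau$, take the interim option $(a,P)$ of value $v$, and assign $(a,P-a\tau)$ to the value $z=v-\tau$. All wealths are unchanged, so this single-agent mechanism inherits the incentive and participation constraints. The distribution of $v_i-\tau$ given $v_i>\tau$ has virtual value $\varphi_i(z+\tau)-\tau$, so it is regular. The hypothesis gives
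\[
\E\big[p_i(v_i)\one[v_i>\tau]\big]\le\tau\Pr[v_i>\tau]+c\max_{z\ge0}z\Pr[v_i>\tau+z]+\E\big[B_i(v_i-\tau)\one[v_i>\tau]\big].
\]
Set $\tau=\tau_i$, take expectations, and sum over $i$. The first terms sum to $\SPA\le\MYE$. The maxima sum to at most $\MYE$, because offering each agent $\tau_i$ plus the maximizing $z$ is a feasible truthful auction. The last terms sum to $\E B(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
The upper bounds follow from Theorem~\ref{thm:bound} and Lemma~\ref{lem:many}. The lower bounds follow from Theorem~\ref{thm:myerson}, \eqref{eq:ins}, and \eqref{eq:bet}.
\end{proof}

\section{Approximation Mechanisms}\label{sec:approx}

We first combine the previous two sections into a prior-independent auction for all utilities. We then remove the dependence on the utilities for the standard families. Finally we show that transfers to losers, and in general some knowledge of the utilities, are needed.

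\subsection{Approximate Optimality for All Concave Utilities}

\begin{theorem}\label{thm:main}
Let $n\ge2$ agents have arbitrary utility functions and i.i.d.\ regular values. Run the insurance auction with probability $4/5$ and the betting auction with probability $1/5$. This auction is prior independent, truthful, and interim IR, and its revenue is at least $\OPT/140$. The insurance auction alone is ex post IR, and its revenue is at least $\OPTEP/112$.
\end{theorem}

\begin{proof}
Neither menu depends on the distribution, and Lemma~\ref{lem:compose} gives the incentive properties. By Theorem~\ref{thm:bk} and \eqref{eq:ins},
\[
28\,\MYE+25\E\psi(Z/3)\le56\,\SPA+28\E\psi(Z/3)\le112\,\INS.
\]
Corollary~\ref{cor:formula} and \eqref{eq:bet} now give $\OPTEP\le112\,\INS$ and $\OPT\le112\,\INS+28\,\BET$.
\end{proof}

For non-identical regular distributions, the same inequalities give $\OPT\le28\,\MYE+100\,\INS+28\,\BET$. The best of three auctions is then a $156$-approximation, and only the risk-neutral one uses the priors.

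If the agents have a common utility function, the seller need not know it. He can ask each agent for her value and her utility function, and build the menus of agent $i$ from the function reported by agent $i+1$ (cyclically). An agent's report of her utility function has no effect on her own outcome, so we obtain the following.

\begin{corollary}\label{cor:elicit}
For each $n\ge2$ there is one auction with the following property. For every common utility function and every regular distribution of i.i.d.\ values, truthtelling is an ex post equilibrium and earns at least $\OPT/140$.
\end{corollary}

This device is in the spirit of \citet{CR05}, although here the agents report only their own preferences and no beliefs. The incentive to report the utility function is weak. The next auction avoids the device altogether.

\subsection{Approximate Optimality of Insurance at Fixed Odds}

\begin{definition}
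Let $\kappa\ge1$. A utility function is \emph{$\kappa$-moderate} if $(u')^{-\kappa}$ is convex on $[0,\infty)$, where $0^{-\kappa}=\infty$ and $\infty^{-\kappa}=0$. It is \emph{prudent} if $u'$ is convex on the interior of the set where $u$ is finite.
\end{definition}

For smooth $u$ with $u''<0$, moderation says that the risk tolerance $-u'/u''$ has slope at most $\kappa$. Linear, CARA, logarithmic, and quadratic utilities are $1$-moderate and prudent. Constant relative risk aversion with coefficient $r$, at any initial wealth, is prudent, and it is $\kappa$-moderate for $r\ge1/\kappa$. Capacitated utility is $1$-moderate but not prudent.

\begin{definition}
The \emph{fixed-odds auction} with parameter $\lambda\in(0,1)$ collects bids and lets the highest bidder choose any $b\ge0$. With probability $1/2$ she is served and pays the second-highest bid plus $b$. Otherwise she is not served and receives $\lambda b$.
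\end{definition}

If several choices of $b$ are optimal, we take the largest. The choice is unique when $u$ is strictly concave.

\begin{theorem}\label{thm:oblivious}
In the fixed-odds auction, bidding one's value and choosing $b$ optimally is a dominant strategy and is ex post IR, for every utility function. Let $n\ge2$ agents have i.i.d.\ regular values and $\kappa$-moderate utilities, and let $\lambda=2^{-1/\kappa}$. Then the revenue is at least $\OPTEP/\max(33,22\kappa)$. If the utilities are also prudent, the revenue is at least $\OPT/\max(33,22\kappa)$.
\end{theorem}

In particular, the auction with $\lambda=1/2$ is a $33$-approximation to the unrestricted optimum for all profiles of CARA coefficients.

\begin{proof}
A winner whose value exceeds the second-highest bid by $z$ maximizes $\frac12u(z-b)+\frac12u(\lambda b)$. By concavity this is at most $u(z/2)$, which is non-positive if $z\le0$. If $z>0$, the objective is positive at $b=0$, and it is below its value at $b=z$ for all $b>z$. So the optimal $b$ lies in $[0,z]$. The optimal choices therefore form an ex post IR menu with profit $\pi(z)=(1-\lambda)b/2$. Lemma~\ref{lem:compose} applies, and the revenue is $\frac12\SPA+\E\pi(Z)$.

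Fix one agent. Let $\Phi=(u')^{-\kappa}$ and $t^*=\inf\{t>0:\Phi(t)\ge2\Phi(0)\}\in[0,\infty]$. We apply Lemma~\ref{lem:payment} to a single-agent mechanism that is ex post IR, or that is interim IR for a prudent agent. We split the values at $4t^*$.

\begin{description}
\item[Large values.] Let $v>4t^*$. Convexity gives $\Phi(3v/4)\ge3\Phi(v/4)-2\Phi(0)\ge2\Phi(v/4)$. Hence $u'(3v/4)\le\lambda u'(v/4)\le\lambda u'(\lambda v/4)$, so $u(v-b)+u(\lambda b)$ is non-decreasing for $b\in[0,v/4]$. The agent chooses $b\ge v/4$. Since $1-\lambda\ge1/(2\kappa)$, we get $\pi(v)\ge v/(16\kappa)$, and therefore
\[
\psi(v/3)+G(v)\le4v/3\le22\kappa\,\pi(v).
\]

\item[Small values.] Let $v\le4t^*$. Then $t^*>0$ and $u'(0)<\infty$. For $t<t^*$, convexity gives $\Phi(t)\le\Phi(0)(1+t/t^*)$. As $\kappa\ge1$, it follows that $u'(t)\ge u'(0)(1-t/t^*)$ for all $t\ge0$. Since $\sigma\le u'(0)$,
\[
\psi(v/3)\le\frac{v^2}{9t^*}\qquad\text{and}\qquad g_v(w)\le\frac{w^+}{t^*}.
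\]
We claim that $G(v)\le5v^2/(2t^*)$. Assume $G(v)>0$, so that $\E w_v<2v$. If $w_v\ge0$ almost surely, then $G(v)\le v\E g_v(w_v)\le2v^2/t^*$. Otherwise the agent is prudent and $u$ is finite near $0$. Let $-Au'(0)$ be the right derivative of $u'$ at $0$, so that $0\le A\le1/t^*$. Prudence gives $u'(w)\ge u'(0)(1-Aw)$ throughout the domain. Hence $g_v(w)\le Aw^+$, and for $w<0$ we have $D_v(w)\ge w-u(w)/u'(0)\ge Aw^2/2$. By Lemma~\ref{lem:payment}\ref{part:gain},
\[
G(v)\le Av\E w_v+A\E\big[v\,w_v^--\tfrac12(w_v^-)^2\big]\le2Av^2+\tfrac12Av^2,
\]
which proves the claim.
\end{description}

If $t^*=\infty$, the small values contribute nothing. If $0<t^*<\infty$, then $\E[v^2\one[v\le4t^*]]\le\int_0^{4t^*}2R(t)\dd t\le8t^*R^*$, so they contribute at most $\frac89R^*$ through $\psi$. By Lemma~\ref{lem:scale}\ref{part:compare}, they contribute through $G$ at most
\[
R^*+R^*\int_0^{4t^*}\min\Big(1,\frac{5v}{2t^*}\Big)\frac{\mathrm dv}{v}=(2+\ln10)R^*.
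\]
Altogether $\E p(v)\le6.2R^*+22\kappa\E\pi(v)$. By Lemma~\ref{lem:many} and Theorem~\ref{thm:bk}, the benchmark is at most $16.4\,\SPA+22\kappa\E\pi(Z)$. This is at most $\max(33,22\kappa)$ times the revenue.
\end{proof}

\subsection{Limits of Simpler Auctions}

Call a mechanism \emph{winner-only} if agents who are not served neither pay nor are paid, and a served agent pays at most her report. This is the class studied by \citet{FHH13}. The proofs of the next two propositions are in Appendix~\ref{app:approx}.

\begin{proposition}\label{prop:losers}
Let two agents have utility $u(w)=\ln(1+w)$ and values drawn i.i.d.\ from $F_h$. As $h\to\infty$,
\begin{enumerate}
\item some truthful winner-only auction, which depends on $h$, has revenue $\Omega(\ln h)$;
\item every truthful winner-only auction that does not depend on $h$ has revenue $o(\ln h)$;
\item the first-price auction has revenue $O(1)$ in every equilibrium without overbidding.
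\end{enumerate}
\end{proposition}

By Theorem~\ref{thm:oblivious}, the fixed-odds auction is a $33$-approximation on all of these instances.

\begin{proposition}\label{prop:private}
Suppose that an auction asks two agents for their values and utility functions, and that it is truthful and IR (in expectation over its coins) at every profile. Then for every $h\ge2$ there are utility functions for which, with values drawn i.i.d.\ from $F_h$, its revenue is at most $3$ while $\OPT\ge(\ln h)/2$.
\end{proposition}

\section{Conclusions}

We have presented our results for a single item, but they extend to matroid environments. Each winner of the Vickrey--Clarke--Groves (VCG) auction is offered a menu, and $\tau_i$ becomes her VCG price. Only the first step of Lemma~\ref{lem:many} changes. Draw an independent copy $v'$ of the values, and add to the matroid a parallel copy of each agent $i$ with value $v'_i$. The agents served by the mechanism at $v$ who have $v_i<\tau_i(v')$ form an independent set of VCG losers in the enlarged market. The VCG revenue in a matroid is at least the value of any such set \citep{HR09}, and in expectation it is at most $2\,\MYE$. So Corollary~\ref{cor:formula} holds with $29\,\MYE$ in place of $28\,\MYE$, and with the other terms summed over the VCG winners. If values are i.i.d.\ and the matroid has two disjoint bases, VCG earns at least $\MYE/2$ \citep{DRS12}. A mixture of the insurance and betting auctions is then a prior-independent $144$-approximation.

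Several questions remain. Our constants are large, and we do not know the best ones even for CARA agents. Regularity is used in Lemma~\ref{lem:scale}, and an upper bound for irregular distributions would need incentive constraints between distant values, which our proof never invokes. Finally, our auctions depend on the seller's commitment to withhold the item at random. It would be interesting to know what a prior-independent seller can achieve if he must always sell.

\begin{thebibliography}{99}

\bibitem[Bhalgat et~al.(2011)]{BCK11}
A.~Bhalgat, T.~Chakraborty, and S.~Khanna. Mechanism design and risk aversion. arXiv:1107.4722, 2011.

\bibitem[Bulow and Klemperer(1996)]{BK96}
J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.

\bibitem[Cai et~al.(2016)]{CDW16}
Y.~Cai, N.~Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

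\bibitem[Caillaud and Robert(2005)]{CR05}
B.~Caillaud and J.~Robert. Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design}, 9(2), 2005.

\bibitem[Chawla et~al.(2018)]{CGMP18}
S.~Chawla, K.~Goldner, J.~B. Miller, and E.~Pountourakis. Revenue maximization with an uncertainty-averse buyer. In \emph{SODA}, 2018.

\bibitem[Dhangwatnotai et~al.(2010)]{DRY10}
P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. In \emph{EC}, 2010.

\bibitem[Dughmi and Peres(2012)]{DP12}
S.~Dughmi and Y.~Peres. Mechanisms for risk averse agents, without loss. arXiv:1206.2957, 2012.

\bibitem[Dughmi et~al.(2012)]{DRS12}
S.~Dughmi, T.~Roughgarden, and M.~Sundararajan. Revenue submodularity. \emph{Theory of Computing}, 8, 2012.

\bibitem[Feng et~al.(2019)]{FHL19}
Y.~Feng, J.~Hartline, and Y.~Li. Optimal auctions vs.\ anonymous pricing: Beyond linear utility. In \emph{EC}, 2019. arXiv:1905.04257.

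\bibitem[Feng et~al.(2023)]{FHL23}
Y.~Feng, J.~Hartline, and Y.~Li. Simple mechanisms for non-linear agents. In \emph{SODA}, 2023. See also the revised version, arXiv:2003.00545.

\bibitem[Fu et~al.(2013)]{FHH13}
H.~Fu, J.~Hartline, and D.~Hoy. Prior-independent auctions for risk-averse agents. In \emph{EC}, 2013. arXiv:1301.0401.

\bibitem[Gershkov et~al.(2022)]{GMSZ22}
A.~Gershkov, B.~Moldovanu, P.~Strack, and M.~Zhang. Optimal auctions: Non-expected utility and constant risk aversion. \emph{Review of Economic Studies}, 89, 2022.

\bibitem[Hartline(2026)]{H26}
J.~Hartline. Robustness in mechanism design. arXiv:2610.01805, 2026.

\bibitem[Hartline and Roughgarden(2009)]{HR09}
J.~Hartline and T.~Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.

\bibitem[Maskin and Riley(1984)]{MR84}
E.~Maskin and J.~Riley. Optimal auctions with risk averse buyers. \emph{Econometrica}, 52(6), 1984.

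\bibitem[Matthews(1983)]{M83}
S.~Matthews. Selling to risk averse buyers with unobservable tastes. \emph{Journal of Economic Theory}, 30(2), 1983.

\bibitem[Moore(1984)]{Moore84}
J.~Moore. Global incentive constraints in auction design. \emph{Econometrica}, 52(6), 1984.

\bibitem[Myerson(1981)]{M81}
R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Ronen(2001)]{R01}
A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem[Yao(2015)]{Y15}
A.~C.-C. Yao. An $n$-to-$1$ bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015.

\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:menus}}\label{app:menus}

\noindent\textbf{Lemma~\ref{lem:bets} (Restatement).} \emph{For every utility function there is a menu with $\pi(z)\ge\gamma(z)/28$ for all $z>0$.}

\begin{proof}
If $u'(0)=\infty$ then $\gamma=0$, and the menu that never serves or charges suffices. Otherwise rescale $u$ so that $u'(0)=1$, and let $m=1/9$. The mild values form an interval $(0,z^*)$, where $z^*\in(0,\infty]$.

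We describe the option for value $z$ by the joint distribution of the allocation $a$ and the wealth $w$. The payment is then $az-w$. To each outcome with $a=1$ we attach a supergradient $s$ of $u$ at $w$. Call the option \emph{tangent} if
\[
\E u(w)=mz\qquad\text{and}\qquad\E[as]=m.
\]
A tangent option gives an agent with any real value $z'$ utility
\begin{equation}\label{eq:line}
\E u\big(w+a(z'-z)\big)\le\E u(w)+(z'-z)\E[as]=mz',
\end{equation}
with equality at $z'=z$.

\paragraph{Mild values.}
Let $z<z^*$ and write $\sigma=\sigma_z\in(1/2,1]$. Choose a bet $\tilde w$ that is feasible in Definition~\ref{def:gamma} and has $\E J_z(\tilde w)\ge\frac{27}{28}\gamma(z)$.\footnote{Since $u$ and $u'$ are right-continuous, rounding upward shows that bets with rational values and probabilities attain the same supremum. So $\gamma$ is measurable, and we can choose measurably by taking the first suitable bet in a fixed enumeration.} The concave function $u(t)-\sigma t$ vanishes at $0$ and $z/3$, so it has a global maximizer in $[0,z/3]$. Let $w_0$ be the least such maximizer. Then $\sigma$ is a supergradient at $w_0$, and $\sigma w_0\le u(w_0)\le\sigma z/3$. The option is the following mixture.
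\begin{itemize}
\item With probability $\alpha_1$, the wealth is $\tilde w$. The agent is served if and only if $u'(\tilde w)<\sigma$, and $s=u'(\tilde w)$.
\item With probability $\alpha_2$, the wealth is $w_0$, the agent is served, and $s=\sigma$.
\item With probability $\alpha_3$, the wealth is $z/3$ and the agent is not served.
\item Otherwise the wealth is $0$ and the agent is not served.
\end{itemize}
Let $U=\E u(\tilde w)\in[0,2\sigma z)$ and $M=\E[u'(\tilde w)\one[u'(\tilde w)<\sigma]]\in[0,\sigma]$. Set
\[
\alpha_1=\frac{m}{3\sigma},\qquad\alpha_2=\frac{m-\alpha_1M}{\sigma},\qquad\alpha_3=\frac{mz-\alpha_1U-\alpha_2u(w_0)}{\sigma z/3}.
\]
Then $\alpha_2\in[0,m/\sigma]$. Since $\alpha_1U\le2mz/3$ and $\alpha_2u(w_0)\le mz/3$, we have $\alpha_3\in[0,3m/\sigma]$. The three probabilities sum to at most $13m/(3\sigma)<1$, and they make the option tangent. By tangency, its profit is
\[
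\E[az-w]=\E\Big[az\Big(1-\frac s\sigma\Big)+\frac{u(w)}{\sigma}-w\Big]
=\alpha_1\E J_z(\tilde w)+\alpha_2\Big(\frac{u(w_0)}{\sigma}-w_0\Big)\ge\frac{\gamma(z)}{28},
\]
because $\alpha_1\ge1/27$. Whenever the agent is served her wealth is non-negative, so she then pays less than $z^*$.

\paragraph{Steep values.}
Here we need only a non-negative profit. Let $c_1=\inf\{c\ge0:u'(c)<m\}$ and $z_1=u(c_1)/m$, with $z_1=\infty$ if $c_1=\infty$. If $c_1<\infty$, then $m$ is a supergradient at $c_1$ and $z^*$ is finite. In that case define
\[
\bar P=z_1-c_1=\max_{c\ge0}\Big(\frac{u(c)}{m}-c\Big).
\]
Taking $c=z^*/3$, where $\sigma(c)=1/2$, shows that $\bar P\ge\frac76z^*$. In particular $z_1>z^*$.

For $z^*\le z<z_1$, let $c<c_1$ solve $u(c)=mz$. Give the agent wealth $c$ in every outcome, and serve her with probability $m/u'(c)\le1$. This option is tangent, with $s=u'(c)$. Its profit is $u(c)/u'(c)-c\ge0$. When she is served she pays $u(c)/m-c$, which is at most $\bar P$ if $c_1<\infty$.

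For $z\ge z_1$, serve the agent with certainty at price $\bar P$. This option is tangent for the value $z_1$, with $s=m$.

\paragraph{Incentives.}
Every option satisfies \eqref{eq:line}. This verifies the menu conditions for all values $z'\le z_1$, including $z'\le0$. Let $z'>z_1$. No option charges a served agent more than $\bar P$. By concavity, raising the value from $z_1$ to $z'$ therefore raises the utility of any option by at most $u(z'-\bar P)-u(z_1-\bar P)$. At $z_1$ every option has utility at most $mz_1=u(z_1-\bar P)$. So at $z'$ every option has utility at most $u(z'-\bar P)$, which is the utility of the intended one.
\end{proof}

\section{Proofs from Section~\ref{sec:approx}}\label{app:approx}

\begin{proof}[Proof of Proposition~\ref{prop:losers}]
(a) Ignore the second agent. Let the first choose $b\in[0,h]$, and serve her at price $b$ with probability $u(b)/u(h)$. She maximizes $u(b)u(v-b)$, which is log-concave and symmetric on $[0,v]$, so she chooses $b=v/2$. The revenue is at least
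\[
\int_1^h\frac{u(v/2)}{2v\,u(h)}\dd v=\Omega(\ln h).
\]

(b) Fix one agent and the bid of her opponent, and let $x$ and $p$ be the resulting rules on $[1,\infty)$. We claim that
\begin{equation}\label{eq:avg}
\frac1{\ln h}\int_1^h\frac{p(v)^+}{v^2}\dd v\longrightarrow0.
\end{equation}
This is trivial if $x\equiv0$. Otherwise let $X(v)=\sup_{t\le v}x(t)$, which is positive for large $v$. Fix $\epsilon\in(0,1/4)$ and let $T=\{v:p(v)\ge2\epsilon v\}$. For $v\in T$, Jensen's inequality bounds the truthful utility by $X(v)\,u((1-2\epsilon)v)$. A report $t\le\epsilon v$ gives utility at least $x(t)\,u((1-\epsilon)v)$. So there is $c>0$ such that, for all large $v\in T$,
\[
\ln X(v)-\ln X(\epsilon v)\ge\ln\frac{u((1-\epsilon)v)}{u((1-2\epsilon)v)}\ge\frac{c}{\ln v}.
\]
Since $\ln X$ is monotone and bounded for large $v$, the left side is integrable at infinity against $\mathrm dv/v$. Hence $\int_{T\cap[V,\infty)}\frac{\mathrm dv}{v\ln v}\to0$ as $V\to\infty$, and so $\int_{T\cap[1,h]}\mathrm dv/v=o(\ln h)$. As $p(v)\le v$, the expression in \eqref{eq:avg} is at most $2\epsilon+o(1)$. This proves the claim.

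The expression in \eqref{eq:avg} is always at most $1$, and the density of $F_h$ is at most $2/v^2$. Dominated convergence over the opponent's value now shows that each agent pays $o(\ln h)$.

(c) An agent with value $v$ can bid $t=\sqrt v$ and win with probability at least $F_h(t)\ge1-1/t$. So any bid $b\ge0$ that she makes in equilibrium satisfies $u(v-b)\ge(1-1/t)\,u(v-t)$. Therefore
\[
\frac{b}{1+v}\le u(v)-u(v-b)\le\frac{t}{1+v-t}+\frac{\ln(1+v)}{t}.
\]
Thus $b=O(\sqrt v\ln(1+v))$, whose expectation under $F_h$ is $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:private}]
Let agent $2$ be risk neutral, and let agent $1$ have utility $\min(w,C)$ for an integer $C\ge h$. Example~\ref{ex:bet} gives $\OPT\ge(\ln h)/2$. Agent $2$ pays at most $R^*=1$ in expectation.

Fix the value of agent $2$. Let $V(v)$ and $w_v$ be the utility and wealth that agent $1$ would have if she were risk neutral with value $v$. The function $V$ is convex. Her payment would be $vV'(v)-V(v)$ almost everywhere, and its expectation is at most $1$. Let $x_C$ and $p_C$ be her actual service probability and expected payment at value $v$. Truthfulness for the capacitated type gives
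\[
v\,x_C-p_C\ge\E\min(w_v,C)\longrightarrow V(v)\qquad\text{as }C\to\infty.
\]
Truthfulness for the risk-neutral types gives $t\,x_C-p_C\le V(t)$ for all $t\in[1,h]$. So at every interior point $v$ where $V$ is differentiable, $x_C\to V'(v)$ and $p_C\to vV'(v)-V(v)$. By \eqref{eq:ir} we have $p_C\le h$. Fatou's lemma, applied to $h-p_C$ over both agents' values, gives $\limsup_C\E p_C\le1$. Hence the total revenue is at most $3$ for large $C$.
\end{proof}

\end{document}
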